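# LINEARLY LINDELÖF SPACES AND HEREDITARY NORMALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every hereditarily normal linearly Lindelöf space is Lindelöf. This settles the hereditarily normal case of the linearly Lindelöf problem; for normal spaces, Eisworth and Kojman have a consistent counterexample. In a counterexample to our theorem, the least size $\mu$ of a cozero cover with no countable subcover would be singular (Section 1). We show that $\mu$ is not a strong limit (Section 2) and that it is one (Section 3). The proof works for all Lindelöf numbers, and has consequences for discretely Lindelöf spaces and for convergence in compact spaces (Section 4).

## Annotated Contents

**1. The theorem, and a minimal cover**

[We recall the problem, state the theorem (1.2) and fix a bad cover $\langle U_\xi:\xi<\mu\rangle$ of least size. By hereditary normality, a short union of the $U_\xi$'s is relatively clopen in a tail of any union of larger cofinality (1.5).]

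**2. A small set which accumulates far away**

[For every large enough regular $\sigma<\mu$ we find a set $Z$ of size $<\mu$ whose $\sigma$-sequences cannot all be made to accumulate in a union of fewer than $\mu$ of the $U_\xi$'s. Hence $|Z|^\sigma\ge\mu$.]

**3. Separating many accumulation sets**

[We find $|Z|^+$ such sequences whose accumulation sets can be separated along any partition of the index set. This gives $2^{<\sigma}\le|Z|$, and the theorem follows.]

**4. Consequences and limitations**

[We treat the Lindelöf number, discretely Lindelöf spaces and compact spaces, and say what is left open.]

**Notation.** Spaces are Hausdorff, and $\operatorname{cl}$ is closure in the whole space. Sets $A,B$ are *separated* if $\operatorname{cl}(A)\cap B=A\cap\operatorname{cl}(B)=\emptyset$. A space is hereditarily normal iff any two separated sets have disjoint open neighbourhoods [En, 2.1.7]. A cozero set is open and is a countable union of closed sets. In a normal space the cozero sets form a base.

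For $\theta$ regular and a sequence of points $\bar z=\langle z_\alpha:\alpha<\theta\rangle$, let
$$\operatorname{Acc}(\bar z)=\bigcap_{\beta<\theta}\operatorname{cl}\{z_\alpha:\beta\le\alpha<\theta\}.$$
Subsequences are taken along unbounded subsets of $\theta$, so they again have length $\theta$.

## 1. The Theorem, and a Minimal Cover

A space is *linearly Lindelöf* if every open cover which is linearly ordered by inclusion has a countable subcover. Equivalently, every set of regular uncountable cardinality has a complete accumulation point; in this form the notion goes back to Alexandroff and Urysohn [AU]. Miščenko [Mi] found a completely regular linearly Lindelöf space which is not Lindelöf, and Kunen [Ku1], [Ku2] found locally compact ones. The *linearly Lindelöf problem* asks whether there is a normal one; see Rudin [Ru]. Recently Eisworth and Kojman [EK] constructed one from a good scale at $\aleph_\omega$.

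In the positive direction, a normal example has to be a Dowker space (see [Ru]), so it cannot be perfectly normal. It cannot be monotonically normal either. This follows from Balogh–Rudin [BR], and a stronger statement is proved by Juhász, Tkachuk and Wilson [JTW]. Both classes consist of hereditarily normal spaces. However, hereditarily normal Dowker spaces exist in ZFC (Balogh [Ba]), and we know of no earlier result, even a consistency result, covering all hereditarily normal spaces.

**1.1 Definition:** For $\theta$ regular, a space is *$\theta$-accumulating* if every decreasing $\theta$-sequence of non-empty closed sets has non-empty intersection.

Taking complements, we see that a linearly Lindelöf space is $\theta$-accumulating for every regular $\theta>\aleph_0$.

**1.2 Theorem:**

(1) *Every hereditarily normal linearly Lindelöf space is Lindelöf.*

(2) *Assume $\aleph_0<\kappa=\operatorname{cf}\kappa\le\lambda$, and $X$ is hereditarily normal and $\theta$-accumulating for every regular $\theta\in[\kappa,\lambda]$. Then every cover of $X$ by at most $\lambda$ cozero sets has a subcover of cardinality $<\kappa$.*

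Part (1) follows from part (2): refine a given open cover by cozero sets, and take $\kappa=\aleph_1$ and $\lambda$ large enough. Part (2) is proved by contradiction, and the proof ends in 3.3. A reader interested only in (1) may read "of cardinality $<\kappa$" as "countable".

**1.3 Hypothesis** (until the end of §3): $X,\kappa,\lambda$ form a counterexample to 1.2(2). Let $\mu\le\lambda$ be the least cardinality of a cover of $X$ by cozero sets which has no subcover of cardinality $<\kappa$, and let $\langle U_\xi:\xi<\mu\rangle$ be such a cover. For $a\subseteq\mu$ let
$$U[a]=\bigcup_{\xi\in a}U_\xi .$$
In particular $U[\beta]=\bigcup_{\xi<\beta}U_\xi$ for an ordinal $\beta\le\mu$.

**1.4 Claim:**

(1) *If $a\subseteq\mu$ and $|a|<\mu$, then $U[a]\ne X$.*

(2) *$\operatorname{cf}\mu<\kappa<\mu$. In particular, $\mu$ is a limit cardinal.*

(3) *If $F$ is closed, $F\subseteq U[a]$ and $|a|<\mu$, then $F\subseteq U[a']$ for some $a'\subseteq a$ of cardinality $<\kappa$.*

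(4) *Let $\theta\in[\kappa,\mu)$ be regular, $\bar z$ a $\theta$-sequence in $X$, and $O$ an open set. Then:*

- (a) *$\operatorname{Acc}(\bar z)\neq\emptyset$;*
- (b) *if $\operatorname{Acc}(\bar z)\subseteq O$, then $z_\alpha\in O$ for all large enough $\alpha<\theta$;*
- (c) *if $\operatorname{Acc}(\bar z)$ meets $O$, then $\operatorname{Acc}(\bar z')\subseteq\operatorname{Acc}(\bar z)\cap O$ for some subsequence $\bar z'$.*

*Proof:* (1) Otherwise, by the minimality of $\mu$, the cover $\{U_\xi:\xi\in a\}$ would have a subcover of cardinality $<\kappa$.

(2) Clearly $\kappa\le\mu$. The closed sets $X\setminus U[\beta]$, $\beta<\mu$, decrease, are non-empty by (1), and have empty intersection. So $X$ is not $\operatorname{cf}\mu$-accumulating. As $\operatorname{cf}\mu\le\lambda$, we get $\operatorname{cf}\mu<\kappa$. Since $\kappa$ is regular, $\kappa\ne\mu$.

(3) By Urysohn's lemma there is a cozero set $O\supseteq X\setminus U[a]$ disjoint from $F$. The cozero cover $\{O\}\cup\{U_\xi:\xi\in a\}$ has cardinality $<\mu$, so it has a subcover of cardinality $<\kappa$.

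(4) Clause (a) holds because $X$ is $\theta$-accumulating.

If (b) fails, some subsequence $\bar z'$ lies in $X\setminus O$. Then $\operatorname{Acc}(\bar z')\subseteq\operatorname{Acc}(\bar z)\setminus O=\emptyset$, contradicting (a).

For (c), choose a point of $\operatorname{Acc}(\bar z)\cap O$ and a closed neighbourhood $K\subseteq O$ of it. The set $\{\alpha:z_\alpha\in K\}$ is unbounded in $\theta$ and gives the required subsequence. $\blacksquare_{1.4}$

**1.5 Claim:**

(1) *For any open $P,Q\subseteq X$ there is an open $V$ such that $P\setminus Q\subseteq V$ and $\operatorname{cl}(V)\cap Q\subseteq P$.*

(2) *Assume $\delta<\mu$, $\kappa\le\sigma<\operatorname{cf}\delta$ and $a\in[\mu]^{\le\sigma}$. Then for all large enough $\beta<\delta$,*
$$\operatorname{cl}\bigl(U[a]\setminus U[\beta]\bigr)\cap U[\delta]\subseteq U[a].$$
*For such $\beta$, the trace of $U[a]$ on the subspace $U[\delta]\setminus U[\beta]$ is relatively clopen.*

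*Proof:* (1) The sets $P\setminus Q$ and $Q\setminus P$ are separated, as witnessed by their neighbourhoods $P$ and $Q$. Take disjoint open sets $V\supseteq P\setminus Q$ and $W\supseteq Q\setminus P$. Then $\operatorname{cl}(V)$ misses $Q\setminus P$.

(2) Let $V$ be given by (1) for $P=U[a]$ and $Q=U[\delta]$. Write $U[a]=\bigcup_{i<\sigma}R_i$ with each $R_i$ closed. The closed set $R_i\setminus V$ is included in $U[\delta]$. By 1.4(3) and $\kappa<\operatorname{cf}\delta$, it is included in $U[\beta_i]$ for some $\beta_i<\delta$.

As $\sigma<\operatorname{cf}\delta$, we have $\sup_i\beta_i<\delta$. For $\beta\ge\sup_i\beta_i$ we get $U[a]\setminus U[\beta]\subseteq V$, and the conclusion follows from the choice of $V$. $\blacksquare_{1.5}$

*1.5A Remark:* Playing two cofinalities against each other in this way is the classical argument for the non-normality of the Tychonoff plank. Compare Katětov's theorem on hereditarily normal products [Ka].

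## 2. A Small Set Which Accumulates Far Away

The following notion will be applied first to points and then to accumulation sets.

**2.1 Definition:** A family $\mathcal A$ of non-empty subsets of $X$ is *elusive* if:

- (a) whenever $A\in\mathcal A$ meets an open set $O$, some member of $\mathcal A$ is included in $A\cap O$;
- (b) for every $a\in[\mu]^{<\mu}$, some member of $\mathcal A$ is disjoint from $U[a]$.

By 1.4(1), the family of all singletons is elusive.

**2.2 Claim:** *Assume $\mathcal A$ is elusive and $\kappa\le\sigma<\mu$. Then there is $\delta<\mu$ with $\operatorname{cf}\delta>\sigma$ such that:*

$(*)$ *for every $a\in[\mu]^{\le\sigma}$ and $\beta<\delta$, some member of $\mathcal A$ is included in $U[\delta]\setminus(U[\beta]\cup U[a])$.*

*Proof:* Call an ordinal $\gamma\le\mu$ *avoidable* if there is a witness $c\in[\mu]^{\le\sigma}$ such that every member of $\mathcal A$ disjoint from $U[c]$ is disjoint from $U[\gamma]$. We note:

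- (i) $0$ is avoidable.
- (ii) If $\gamma<\mu$ is avoidable, so is $\gamma+1$. [Add $\gamma$ to the witness.]
- (iii) If $\gamma$ is a limit, $\operatorname{cf}\gamma\le\sigma$ and all smaller ordinals are avoidable, then so is $\gamma$. [Take the union of witnesses for a cofinal subset of size $\le\sigma$.]
- (iv) $\mu$ is not avoidable. [Use 2.1(b) and $U[\mu]=X$.]

Let $\delta\le\mu$ be the first ordinal which is not avoidable. By (i)–(iii), $\operatorname{cf}\delta>\sigma$. As $\operatorname{cf}\mu<\kappa\le\sigma$, we have $\delta<\mu$.

Given $a$ and $\beta$, let $c$ witness that $\beta$ is avoidable. Since $a\cup c$ is not a witness for $\delta$, some $A\in\mathcal A$ is disjoint from $U[a\cup c]$ and meets $U[\delta]$. By the choice of $c$, this $A$ is disjoint from $U[\beta]$. Now apply 2.1(a) with $O=U[\delta]$. $\blacksquare_{2.2}$

**2.3 Claim:** *For every regular $\sigma\in[\kappa,\mu)$ there is $Z\subseteq X$ such that:*

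$\otimes_{\sigma,Z}$ $\quad|Z|<\mu$, *and $Z\not\subseteq U[a]$ for every $a\in[\mu]^{<\sigma}$.*

*Proof:* Assume not. Let $\delta$ be given by 2.2 for $\sigma$ and the family of singletons. Write $U_\xi=\bigcup_{n<\omega}K_{\xi,n}$ with each $K_{\xi,n}$ closed, and let
$$\mathcal K=\{K_{\xi,n}\setminus U[\beta]:\ \xi,\beta<\delta,\ n<\omega\}.$$
This is a family of fewer than $\mu$ closed sets, each included in $U[\delta]$.

We choose an increasing continuous sequence $\langle a_\epsilon:\epsilon<\sigma\rangle$ in $[\mu]^{<\sigma}$, with $a_0=\emptyset$, such that:

$(*)_1$ if $K\in\mathcal K$ and $K\not\subseteq U[a_\epsilon]$, then $K$ meets $U[a_{\epsilon+1}]\setminus U[a_\epsilon]$.

[Why can we? Given $a_\epsilon$, pick one point from each non-empty set $K\setminus U[a_\epsilon]$. Fewer than $\mu$ points are picked, so by our assumption fewer than $\sigma$ of the $U_\xi$'s cover them. Add these indices to $a_\epsilon$. At limit stages use the regularity of $\sigma$.]

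Let $a=\bigcup_{\epsilon<\sigma}a_\epsilon$. By 1.5(2) fix $\beta<\delta$ such that:

$(*)_2$ $\operatorname{cl}(U[a]\setminus U[\beta])\cap U[\delta]\subseteq U[a]$.

By the choice of $\delta$ there is a point $q\in U[\delta]\setminus(U[\beta]\cup U[a])$. Choose $\xi<\delta$ and $n<\omega$ with $q\in K_{\xi,n}$, and let $K=K_{\xi,n}\setminus U[\beta]\in\mathcal K$.

Since $K$ is closed and $K\subseteq U[\delta]\setminus U[\beta]$, it follows from $(*)_2$ that $K\cap U[a]$ is closed in $X$. By 1.4(3), as $|a|\le\sigma<\mu$ and $\kappa\le\sigma=\operatorname{cf}\sigma$, there is $\epsilon<\sigma$ with
$$K\cap U[a]\subseteq U[a_\epsilon].$$
But $q\in K\setminus U[a_\epsilon]$, so this contradicts $(*)_1$. $\blacksquare_{2.3}$

**2.4 Claim:** *If $\sigma\in[\kappa,\mu)$ is regular and $\otimes_{\sigma,Z}$ holds, then the family*
$$\mathcal A_{\sigma,Z}=\{\operatorname{Acc}(\bar z):\bar z\in{}^\sigma Z\}$$
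*is elusive.*

*Proof:* Its members are non-empty by 1.4(4)(a), and 2.1(a) holds by 1.4(4)(c). For 2.1(b), let $c\in[\mu]^{<\mu}$ and $Q=U[c]$. We need $\bar z\in{}^\sigma Z$ with $\operatorname{Acc}(\bar z)\cap Q=\emptyset$.

Choose $x_\epsilon\in X$ and $\xi_\epsilon<\mu$ by induction on $\epsilon<\sigma$ so that, letting $P_\epsilon=\bigcup_{\zeta<\epsilon}U_{\xi_\zeta}$, we have
$$x_\epsilon\in\operatorname{cl}(Z\setminus P_\epsilon)\setminus Q\qquad\text{and}\qquad x_\epsilon\in U_{\xi_\epsilon}.$$

[Why can we? If $\operatorname{cl}(Z\setminus P_\epsilon)\subseteq Q$, then by 1.4(3) fewer than $\kappa$ of the $U_\xi$'s cover $Z\setminus P_\epsilon$. So fewer than $\sigma$ of them cover $Z$, contrary to $\otimes_{\sigma,Z}$.]

Let $P=\bigcup_{\epsilon<\sigma}U_{\xi_\epsilon}$, and let $V$ be given by 1.5(1) for $P$ and $Q$. Each $x_\epsilon$ belongs to $P\setminus Q\subseteq V$, so we can choose
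$$z_\epsilon\in V\cap(Z\setminus P_\epsilon).$$
Let $\bar z=\langle z_\epsilon:\epsilon<\sigma\rangle$. Each open set $U_{\xi_\zeta}$ misses a tail of $\bar z$, hence $\operatorname{Acc}(\bar z)\cap P=\emptyset$. On the other hand,
$$\operatorname{Acc}(\bar z)\cap Q\subseteq\operatorname{cl}(V)\cap Q\subseteq P.$$
So $\operatorname{Acc}(\bar z)\cap Q=\emptyset$. $\blacksquare_{2.4}$

**2.5 Conclusion:** *There is a cardinal $\rho\in[\kappa,\mu)$ with $2^\rho\ge\mu$.*

*Proof:* An elusive family has at least $\mu$ members. Otherwise, choosing for each member one $U_\xi$ which meets it, we contradict 2.1(b).

Take $Z$ from 2.3 for $\sigma=\kappa$, and let $\rho=|Z|+\kappa<\mu$. By 2.4,
$$\mu\le|\mathcal A_{\kappa,Z}|\le|Z|^\kappa\le2^\rho.\qquad\blacksquare_{2.5}$$

## 3. Separating Many Accumulation Sets

Under GCH, 2.5 is already a contradiction, since $\mu$ is a limit cardinal. To finish in ZFC we put the large power $2^\rho$ to use, by returning to §2 with sequences of length greater than $\rho$.

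**3.1 Claim:** *Assume $\mathcal A$ is elusive and $\tau$ is a cardinal with $\kappa\le\tau<\mu$. Then there are $A_\epsilon\in\mathcal A$, for $\epsilon<\tau$, such that for every $S\subseteq\tau$ the sets*
$$\bigcup_{\epsilon\in S}A_\epsilon\qquad\text{and}\qquad\bigcup_{\epsilon\in\tau\setminus S}A_\epsilon$$
*are separated.*

*Proof:* Let $\delta$ be given by 2.2 for $\mathcal A$, with $\tau$ in place of $\sigma$. Let $\theta=\operatorname{cf}\delta$, so $\tau<\theta<\mu$, and let $\langle\beta_i:i<\theta\rangle$ be increasing and cofinal in $\delta$.

We choose $\xi_\epsilon<\mu$ by induction on $\epsilon<\tau$ so that, letting $a_\epsilon=\{\xi_\zeta:\zeta<\epsilon\}$, we have:

$(*)_\epsilon$ for every $\beta<\delta$, some member of $\mathcal A$ is included in
$$\bigl(U_{\xi_\epsilon}\cap U[\delta]\bigr)\setminus\bigl(U[\beta]\cup U[a_\epsilon]\bigr).$$

[Why can we? For each $i<\theta$, the choice of $\delta$ gives $B_i\in\mathcal A$ included in $U[\delta]\setminus(U[\beta_i]\cup U[a_\epsilon])$. Pick $y_i\in B_i$. By 1.4(4)(a) there is a point in $\operatorname{Acc}(\langle y_i:i<\theta\rangle)$; let $U_{\xi_\epsilon}$ contain it. Then $U_{\xi_\epsilon}$ meets $B_i$ for unboundedly many $i$. Given $\beta$, take such an $i$ with $\beta_i\ge\beta$, and apply 2.1(a) to $B_i$ and $U_{\xi_\epsilon}$.]

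Now apply 1.5(2) to each $a_\epsilon$. Since $\tau<\operatorname{cf}\delta$, a single $\beta<\delta$ serves for all $\epsilon<\tau$. Thus every $U[a_\epsilon]$ has a relatively clopen trace on $E=U[\delta]\setminus U[\beta]$. Hence the sets
$$G_\epsilon=E\cap\bigl(U[a_{\epsilon+1}]\setminus U[a_\epsilon]\bigr)\qquad(\epsilon<\tau)$$
are pairwise disjoint and open in $E$.

By $(*)_\epsilon$ choose $A_\epsilon\in\mathcal A$ included in $G_\epsilon$. For any $S\subseteq\tau$, the two unions in the statement lie in disjoint relatively open subsets of $E$. So they are separated in $X$. $\blacksquare_{3.1}$

**3.2 Claim:** *If $\sigma\in[\kappa,\mu)$ is regular, $\otimes_{\sigma,Z}$ holds and $\rho<\sigma$ is a cardinal, then $2^\rho\le|Z|$.*

*Proof:* By $\otimes_{\sigma,Z}$ we have $\sigma\le|Z|<\mu$. Let $\tau=|Z|^+$, so $\kappa\le\tau<\mu$ by 1.4(2). Assume toward a contradiction that $\tau\le2^\rho$, and fix pairwise distinct $\eta_\epsilon\in{}^\rho2$ for $\epsilon<\tau$.

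By 2.4 and 3.1 there are $\bar z^\epsilon=\langle z^\epsilon_\alpha:\alpha<\sigma\rangle\in{}^\sigma Z$, for $\epsilon<\tau$, such that the sets $A_\epsilon=\operatorname{Acc}(\bar z^\epsilon)$ are as in 3.1. For each $i<\rho$, apply hereditary normality to the two separated sets determined by $S=\{\epsilon:\eta_\epsilon(i)=0\}$. We get disjoint open sets $V_i^0,V_i^1$ such that
$$A_\epsilon\subseteq V_i^{\eta_\epsilon(i)}\qquad\text{for all }\epsilon<\tau.$$

Fix $\epsilon<\tau$. By 1.4(4)(b), for each $i<\rho$ the set $V_i^{\eta_\epsilon(i)}$ contains a tail of $\bar z^\epsilon$. As $\rho<\sigma=\operatorname{cf}\sigma$, some term $w_\epsilon$ of $\bar z^\epsilon$ lies in all these tails. So
$$w_\epsilon\in Z\cap\bigcap_{i<\rho}V_i^{\eta_\epsilon(i)}.$$

If $\epsilon\ne\zeta$, then $\eta_\epsilon(i)\ne\eta_\zeta(i)$ for some $i$, and therefore $w_\epsilon\ne w_\zeta$. Thus $Z$ has $|Z|^+$ distinct points, a contradiction. $\blacksquare_{3.2}$

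*3.2A Remark:* Replacing one partition into $2^\rho$ pieces by $\rho$ partitions into two pieces is a standard device. Comparing the separations given by normality with the size of a small set goes back to Jones [Jo].

**3.3 Proof of 1.2:** By 2.5 there is $\rho\in[\kappa,\mu)$ with $2^\rho\ge\mu$. Let $\sigma=\rho^+$. It is regular, and $\sigma<\mu$ by 1.4(2). By 2.3 there is $Z$ satisfying $\otimes_{\sigma,Z}$, and by 3.2
$$\mu\le2^\rho\le|Z|<\mu.$$
So Hypothesis 1.3 is contradictory. This proves 1.2(2), and hence 1.2(1). $\blacksquare_{1.2}$

## 4. Consequences and Limitations

**4.1 Conclusion:** *Let $X$ be hereditarily normal and let $\kappa$ be regular and uncountable. The following are equivalent:*

- (A) *every open cover of $X$ has a subcover of cardinality $<\kappa$;*
- (B) *every open cover of $X$ which is linearly ordered by inclusion has a subcover of cardinality $<\kappa$;*
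- (C) *$X$ is $\theta$-accumulating for every regular $\theta\ge\kappa$.*

*In particular, the Lindelöf number of $X$ can be computed from linearly ordered covers alone.*

*Proof:* (A)$\Rightarrow$(B) is trivial, and (B)$\Rightarrow$(C) follows by taking complements. For (C)$\Rightarrow$(A), refine the cover by cozero sets and use 1.2(2). $\blacksquare_{4.1}$

A space is *discretely Lindelöf* if the closure of each of its discrete subspaces is Lindelöf. Arhangel'skii asked whether such spaces are Lindelöf, and a counterexample appears in the recent preprint [DL]. Positive answers were known for Tychonoff spaces of countable tightness [AB2] and for monotonically normal spaces (Tkachuk and Wilson; see [JTW]).

**4.2 Conclusion:** *Every hereditarily normal discretely Lindelöf space is Lindelöf.*

*Proof:* By Alas–Tkachuk–Wilson [ATW], a space is linearly Lindelöf if the closure of each of its discrete subspaces is. Apply 1.2(1). $\blacksquare_{4.2}$

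Arhangel'skii and Buzyakova [AB1] asked whether a compact space $K$ must be first countable at a point $p$ when $K\setminus\{p\}$ is linearly Lindelöf. Kunen [Ku1] showed that it need not be. By 1.2(1) the answer is positive when $K\setminus\{p\}$ is hereditarily normal. More generally:

**4.3 Conclusion:** *Assume $K$ is compact, $F\subseteq K$ is closed, $K\setminus F$ is hereditarily normal, and $\kappa$ is regular and uncountable. If $F$ is not an intersection of fewer than $\kappa$ open sets, then for some regular $\theta\ge\kappa$ there is a $\theta$-sequence in $K\setminus F$ which is eventually in every neighbourhood of $F$.*

*Proof:* Cover $X=K\setminus F$ by open sets whose closures in $K$ miss $F$. A subcover of cardinality $<\kappa$ would present $F$ as the intersection of the complements of fewer than $\kappa$ of these closures. So 4.1(A) fails.

Hence for some regular $\theta\ge\kappa$ there is a decreasing sequence $\langle F_\alpha:\alpha<\theta\rangle$ of non-empty closed subsets of $X$ with empty intersection. Choose $z_\alpha\in F_\alpha$. If $O\supseteq F$ is open, then the compact set $K\setminus O\subseteq X$ misses some $F_\beta$. So $z_\alpha\in O$ for all $\alpha\ge\beta$. $\blacksquare_{4.3}$

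*4.4 Remark:*

(1) In 1.2(1), "hereditarily normal" cannot be weakened to "normal" in ZFC, by [EK]. We do not decide whether ZFC alone yields a normal linearly Lindelöf space which is not Lindelöf. Theorem 1.2 shows that any such space, in any model, has a non-normal subspace.

(2) No regular $\theta\ge\kappa$ can be omitted from 4.1(C). The ordinal space $\theta$ is hereditarily normal and is $\theta'$-accumulating for every regular $\theta'\ne\theta$, but it fails 4.1(A).

(3) For a fixed bound $\lambda$, we do not know whether "cozero" can be replaced by "open" in 1.2(2).
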